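# Three-dimensional charged Einstein-aether black holes for generic couplings: stability and Smarr formula

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study three-dimensional Einstein-Maxwell-aether theory for all couplings with $0<c_{14}<1$, $c_{123}>0$ and $c_{13}<1$, where the spin-0 mode has a finite, nonzero speed. We prove that an asymptotically Lifshitz black hole with charge $Q$ and a regular spin-0 horizon of radius $r_s$ exists if and only if $Q^2<4(1-c_{14})|\Lambda|r_s^2$, and that it contains a universal horizon. We then prove that every such black hole is linearly stable against circularly symmetric perturbations, including their back-reaction on the metric. Finally, we derive an exact first law and Smarr formula at the universal horizon. The same construction gives the first law for the whole charged BTZ-like family with $c_{14}=0$.

## I. Introduction

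Einstein-aether theory describes gravitational Lorentz violation through a dynamical unit timelike vector $u^a$ [1]. Its modes travel at different speeds, so a black hole has several horizons. A stationary solution must be regular at the horizon of the spin-0 mode [2]. Inside it there may be a universal horizon, which traps signals of every speed [3,4].

In three dimensions, exact rotating black holes are known for $c_{14}=0$ [5]. Ding, Liu, Wang and Jing [6] found charged solutions for $c_{14}=0$ and for $c_{123}=0$. In these two cases the spin-0 speed is infinite or zero, as it is for the exact four-dimensional solutions [7,8]. For generic couplings the vacuum is a Lifshitz spacetime [9]. Neutral black holes in it have been constructed numerically for selected couplings [10–12].

Less is known about stability. In four dimensions, perturbations have been studied without back-reaction [4], by numerical collapse [13], and in the odd-parity or short-wavelength sectors [14]. We know of no proof that a black hole with generic couplings is stable against the spin-0 mode.

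The first law is also incomplete. Ref. [6] obtained it for three subfamilies with $c_{14}=0$ and left the general charged case open. Pacilio and Liberati [15] showed that, with the peeling temperature, an entropy need not exist. Ding and Zhai [16] treated one of the subfamilies of Ref. [6] by redefining the electric potential. Recent covariant phase space work identifies the contributions of the aether flux and of the asymptotic misalignment of the aether [17,18].

In this paper we treat an open set of couplings analytically. We determine exactly which charges and horizon radii occur, prove that all the resulting black holes are stable in circular symmetry, and derive their first law. The main step is to show that the background fields are monotonic, which makes the potential of the perturbation equation positive.

Sec. II reduces the field equations to two one-form equations. Sec. III derives the conservation law behind the Smarr formula. Sec. IV constructs the black holes and establishes their stability and thermodynamics. Sec. V gives our conclusions.

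## II. Einstein-Maxwell-aether theory

We use the action of Ref. [6], with $u^2=-1$:

$$
\mathcal S=\frac1{16\pi G}\int d^3x\sqrt{-g}\Big(\mathcal R-2\Lambda+\mathcal L_{æ}-\frac14\mathcal F_{ab}\mathcal F^{ab}\Big),\tag{2.1}
$$

$$
\mathcal L_{æ}=-c_1\nabla_au_b\nabla^au^b-c_2(\nabla_au^a)^2-c_3\nabla_au_b\nabla^bu^a+c_4a_aa^a .
$$

Here $a^a=u^b\nabla_bu^a$, and we write $c_{13}=c_1+c_3$ and so on. Except in Sec. IV B we assume

$$
0<c_{14}<1,\qquad c_{123}>0,\qquad c_{13}<1,\qquad \Lambda<0,\tag{2.2}
$$

and define

$$
\alpha=c_{14},\quad \epsilon=\frac1\alpha-1,\quad b=\frac{c_{123}}{1-c_{13}},\quad \beta=2+\frac1b,\quad z=\frac1{1-\alpha},\quad \ell^2=-\frac{z(z+1)}{2\Lambda}.
$$

The Lifshitz vacuum has exponent $z>1$ and radius $\ell$. The spin-0 speed $s_0$ is given by $s_0^{-2}=\alpha\beta(1-c_{13})$.

By circular symmetry we mean invariance under rotations and reflections of the angle $\phi$. We allow time dependence. The metric is then $-u_au_b+s_as_b+r^2d\phi^2$, with $s^a$ the outward unit radial vector. Maxwell's equations give a radial electric field $Q/r$ with constant $Q$.

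Let $\theta^0,\theta^1$ be the coframe dual to $\partial_0=\sqrt{1-c_{13}}\,u^a\partial_a$ and $\partial_1=s^a\partial_a$. With $\rho=\ln r$, define four scalars $a,\mu,\nu,k$ by

$$
d\theta^0=-a\,\theta^0\wedge\theta^1,\qquad d\theta^1=\mu\,\theta^0\wedge\theta^1,\qquad d\rho=\nu\theta^0+k\theta^1 .\tag{2.3}
$$

Thus $a$ is the radial acceleration of the aether, and $\mu,\nu$ are its rescaled radial and angular expansion rates. We also set

$$
K=\mu+\nu,\qquad \tau=\mu-\nu,\qquad p=\nu+bK,\qquad n=k+\alpha a,\qquad q^2=\frac{Q^2}{2r^2}.
$$

Apply the Gauss-Codazzi relation and eliminate the Maxwell field at fixed $Q$. Up to boundary terms and a constant factor, the action becomes

$$
\int r\,\big(2ak+\alpha a^2-2\mu\nu-bK^2-2\Lambda-q^2\big)\,\theta^0\wedge\theta^1 .
$$

Varying the coframe varies both the two-dimensional metric and the aether. By Eq. (2.3), the integrand changes by

$$
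r\big[-2n\,d\delta\theta^0-2p\,d\delta\theta^1+2a\,\delta\theta^0\wedge d\rho-2(\mu+bK)\,d\rho\wedge\delta\theta^1-\mathcal H\,\delta(\theta^0\wedge\theta^1)\big],
$$

where

$$
\begin{aligned}
\mathcal H&=2ak+\alpha a^2-2\mu\nu-bK^2+2\Lambda+q^2\\
&=\frac{n^2}{\alpha}-\frac{p^2}{b}+2\Lambda+q^2-D,\qquad D\equiv\frac{k^2}{\alpha}-\beta\nu^2 .
\end{aligned}\tag{2.4}
$$

The field equations are therefore

$$
dp=\tau\,d\rho+\tfrac12\mathcal H\,\theta^0,\qquad dn=(a-n)\,d\rho-\tfrac12\mathcal H\,\theta^1 .\tag{2.5}
$$

Wherever $d\rho\ne0$, the equation from varying $r$ follows from these by diffeomorphism invariance.

The identity $d^2\rho=0$ reads

$$
\partial_0k-\partial_1\nu=a\nu-\mu k .\tag{2.6}
$$

Combining it with $\partial_1p=k\tau$ and $\partial_0n=\nu(a-n)$ gives the aether equation

$$
\alpha(\partial_0a+\nu a)=b\,\partial_1K .\tag{2.7}
$$

## III. Smarr formula

In a stationary solution all the scalars depend only on $\rho$. A prime will denote $d/d\rho$. Eq. (2.5) then gives $\mathcal H=0$, $p'=\tau$ and $n'=a-n$. Eq. (2.6) becomes $\nu(k'-a+k)=k(\nu'-\tau)$. Hence there is a function $w$ such that

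$$
a'=-a-\frac{wk}{\alpha},\qquad k'=a+(w-1)k,\qquad \nu'=\tau+w\nu,\qquad bK'=-w\nu .\tag{3.1}
$$

In particular $\tau'=-2\tau-\beta w\nu$. The condition $\mathcal H'=0$ fixes $w$:

$$
wD=F\equiv(1-\alpha)a^2-2ak-\tau^2-q^2 .\tag{3.2}
$$

Put $\Gamma=2k(a-k)/\alpha-2\beta\nu\tau$. Differentiating $D$ and $F$ gives

$$
D'=2F+\Gamma,\qquad F'=-2F+2(\tau^2-a^2)-w\Gamma,\tag{3.3}
$$

and therefore

$$
Dw'=2(\tau^2-a^2)-2w\Gamma-2w(1+w)D .\tag{3.4}
$$

To recover the spacetime, choose $h>0$ with $h'=(w-1)h$ and set $N=k/h$, $B=-\nu/h$. With $\chi=\partial_v$, the fields are

$$
ds^2=-\Big(N^2-\frac{B^2}{1-c_{13}}\Big)dv^2+\frac2h\,dv\,d\rho+r^2d\phi^2,\qquad u\cdot\chi=-N,\qquad s\cdot\chi=\frac{B}{\sqrt{1-c_{13}}}.\tag{3.5}
$$

They satisfy Eq. (2.3), because $hN'=a$ and $hB'=-\mu$. The spin-0 horizon is at $D=0$, and the universal horizon is at $k=0$. We shall also use $W=r/h$, which obeys $W'=(2-w)W$.

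Now consider any circularly symmetric perturbation at fixed $\Lambda$, stationary or not, in the gauge $\delta r=0$. Since $\tau=p/b-\beta\nu$ and $a-n=\epsilon n-k/\alpha$, Eq. (2.5) linearizes to

$$
\begin{aligned}
d\,\delta p&=(\delta p/b-\beta\,\delta\nu)\,d\rho+\tfrac12\delta\mathcal H\,\theta^0,\\
d\,\delta n&=(\epsilon\,\delta n-\delta k/\alpha)\,d\rho-\tfrac12\delta\mathcal H\,\theta^1 .
\end{aligned}\tag{3.6}
$$

In the combination $k\,d\delta n-\nu\,d\delta p$, the terms in $\delta k$ and $\delta\nu$ cancel by Eq. (2.4). What remains is $[K\delta p-(k+a)\delta n-q\,\delta q]\,d\rho$. For $\mathcal M\equiv k\,\delta n-\nu\,\delta p$, Eq. (3.1) then gives

$$
d(W\mathcal M)=-Wq\,\delta q\,d\rho .\tag{3.7}
$$

In terms of the electric potential $\mathcal A$, with $\mathcal A'=Q/(rh)$, this says that

$$
r(N\delta n+B\,\delta p)+\tfrac12\mathcal A\,\delta Q=\text{const}.\tag{3.8}
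$$

The surface term of the Hamiltonian is $-r(Nn+Bp)/4G$ [15]. So the constant in Eq. (3.8) will be $-4G\,\delta M$, where $M$ is the mass. Evaluating it at the universal horizon will give the first law, and a scaling of the solution will give the Smarr formula.

## IV. Solutions of charged aether black holes

### A. Solutions for $c_{14}\ne0$, $c_{123}\ne0$

By a *black hole* we mean a stationary solution, smooth for $r\ge r_s$, with three properties:

1. $k>0$ for $r\ge r_s$, and $D>0$ for $r>r_s$.
2. At $r_s$ we have $D=0$, $D'>0$, $\nu<0$ and $a>0$. That is, the spin-0 horizon is a nondegenerate future horizon, and the aether accelerates outward there.
3. $(a,k,\nu,K)\to(z/\ell,1/\ell,0,0)$ as $r\to\infty$. These are the values in the Lifshitz vacuum.

We shall prove the following.

**Theorem.** *Assume (2.2).*

*(a) A black hole with given $r_s$ and $Q$ exists if and only if*

$$
Q^2<4(1-c_{14})|\Lambda|\,r_s^2 .\tag{4.1}
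$$

*(b) Every black hole extends smoothly to a universal horizon with positive surface gravity.*

*(c) Every black hole is linearly stable in circular symmetry. Up to coordinate changes and changes of $M$ and $Q$, perturbations have a conserved positive energy, and there is no mode $e^{\lambda v}$ with $\operatorname{Re}\lambda\ge0$.*

*(d) The black holes form a smooth two-parameter family. At the universal horizon they obey $\delta M=T\delta S+\Phi\,\delta Q$ and $(z+1)M=TS+\Phi Q$, with $T$ and $S$ given by Eq. (4.17).*

#### 1. Monotonicity of the exterior

Define

$$
X=\frac{\alpha\beta\nu^2}{k^2},\qquad Y=\frac ak,\qquad Z=-\frac\tau\nu .
$$

Then $D=k^2(1-X)/\alpha$, $\Gamma=2k^2(Y-1+XZ)/\alpha$, $K=(2-Z)\nu$ and $p=b(\beta-Z)\nu$. Eq. (3.1) gives

$$
X'=-2X(Y-1+Z),\qquad Y'=-Y^2-w\Big(Y+\frac1\alpha\Big),\qquad Z'=Z(Z-2)+w(\beta-Z).\tag{4.2}
$$

Take any solution with $k>0$ that starts from a horizon with property 2. Follow it outward while $D>0$.

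*First, $Y>z$ and $w<0$.* At the horizon $F=0$, so $Y\ge2z$ and $a^2>\tau^2$. Eq. (3.4) then gives $w=(\tau^2-a^2)/\Gamma<0$ there.

At a point with $Y=z$ we would have $F=-zk^2-\tau^2-q^2$ and $D\le k^2/\alpha$, so $w\le1-z$. Equality requires $\nu=\tau=0$. This is impossible, because $(\nu,\tau)$ is a nonzero solution of a linear homogeneous system. Hence $Y'>0$ at such a point, and $Y$ cannot fall to $z$.

At a point with $w=0$ we would have $F=0$, so $a^2>\tau^2$ and, by Eq. (3.4), $w'<0$. Hence $w$ cannot rise to zero.

*Second, as long as $Z\ge2$, we have $a'<0<k'$.* Put $A=w+\alpha Y=-\alpha a'/k$. At the horizon,

$$
w>-\frac{\alpha Y^2}{2(Y-1+Z)}>-\frac{\alpha Y}{2},
$$

so $A>0$. At a zero of $A$, Eqs. (3.4) and (4.2) give

$$
(1-X)A'=\frac{2\alpha\tau^2}{k^2}+\alpha Y\Big\{(1-\alpha)Y-1+X\big[(1+\alpha)Y+4Z-3\big]\Big\}>0 .
$$

So $A$ stays positive, which means $a'<0$. It follows that $k'/k=Y-1+w>(1-\alpha)Y-1>0$.

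*Third, every black hole has $2<Z<\beta$.* We have

$$
(K\nu)'=-\frac{w\nu^2}{b}+K^2+(w-2)K\nu,
$$

which is positive wherever $K\nu=0$. If $K\nu\ge0$ at some radius, then $K\nu>0$ at all larger radii. There $(K^2)'=-2wK\nu/b>0$, which contradicts $K\to0$. Hence $\nu<0<K$ everywhere. Then $p'=K-2\nu>0$, and $p\to0$ forces $p<0$. These signs are equivalent to $2<Z<\beta$.

In summary, every black hole satisfies

$$
w<0,\qquad 2<Z<\beta,\qquad k'>0,\qquad Y'<0\qquad(r\ge r_s).\tag{4.3}
$$

#### 2. Existence and the charge bound

At the horizon $\nu^2=k^2/\alpha\beta$, and the conditions $F=\mathcal H=0$ become

$$
q^2=(1-\alpha)a^2-2ak-Z^2\nu^2,\qquad 2|\Lambda|=a^2-g\nu^2,\tag{4.4}
$$

where $g=Z^2-2(Z-1)+b(Z-2)^2$. For $2\le Z\le\beta$ we have $b(Z-2)\le1$, so $0<g<Z^2$. Therefore

$$
2(1-\alpha)|\Lambda|-q^2=2ak+\big[Z^2-(1-\alpha)g\big]\nu^2>0 .
$$

This proves that (4.1) is necessary.

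Conversely, suppose that $\gamma\equiv q^2(r_s)/2|\Lambda|<1-\alpha$. Choose a horizon value $Z_s\in[2,\beta]$. With $j=k/a$, Eq. (4.4) gives

$$
2j+\frac{Z_s^2-\gamma g}{\alpha\beta}\,j^2=1-\alpha-\gamma .
$$

This equation has exactly one positive root. The root satisfies $j<1/2$, and also $gj^2<\alpha\beta$ because $Z_s^2-\gamma g>(1-\gamma)g$. The second equation in (4.4) then determines $a>0$. Taking $\nu<0$, we obtain horizon data with property 2 that depend smoothly on $(r_s,Q,Z_s)$.

To pass through the horizon, multiply the system (3.1), (3.2) by $D$. The result is a smooth vector field in $(a,k,\nu,K,\rho)$ that vanishes on $D=F=0$. By Eq. (3.3), its eigenvalues transverse to this set are $\pm\Gamma\ne0$, and the unstable direction is transverse to $D=0$.

On such a normally hyperbolic manifold of equilibria, each point has a unique smooth unstable curve, which depends smoothly on the point [19]. Along this curve $w=F/D$ is smooth and $D'=\Gamma>0$ at the horizon. It is therefore the unique smooth solution with our data. It has $\mathcal H=0$, since $\mathcal H$ is conserved.

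We now shoot in $Z_s$, as is done numerically in Refs. [2,10]. While $2\le Z\le\beta$, the first two results above show that $a$ decreases, $k$ increases, $zk<a$ and $X'<-4X$. So the solution remains bounded and $D$ stays away from zero. The solution continues until $Z$ leaves $[2,\beta]$.

Both exits are transverse:

$$
Z'\big|_{Z=2}=\frac wb<0,\qquad Z'\big|_{Z=\beta}=\beta(\beta-2)>0 .
$$

The values of $Z_s$ that exit at the bottom and at the top thus form disjoint, relatively open subsets of $[2,\beta]$. They contain $2$ and $\beta$, respectively. Since the interval is connected, some $Z_s$ belongs to neither.

For this value the solution exists for all $r>r_s$. The functions $a$ and $k$ have positive limits, and $X\to0$ gives $\nu,K\to0$. The limit is an equilibrium of Eq. (3.1), so $Y\to z$. Then $\mathcal H=0$ gives $k\to1/\ell$. This proves (a).

For any black hole, $n'=k(Y/z-1)>0$ and $n$ converges, so $Y-z$ is integrable in $\rho$. Since $N'/N=Y$, we can normalize $\chi$ so that $N\sim(r/\ell)^z$.

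#### 3. The universal horizon

Just inside $r_s$ we have

$$
D<0,\qquad w<0,\qquad \nu<0<K,\qquad a>0 .
$$

We show that these signs persist inward while $k>0$.

- Eq. (3.1) gives $\nu'>0>K'$. So $|\nu|$ and $K$ grow inward, and $\tau>2|\nu|$.
- Since $F=wD\ge0$, we have $a>\tau$ and $a>k$.
- Hence $D'=2F+\Gamma>0$, and $D$ moves away from zero.
- At a zero of $w$, Eq. (3.4) would give $w'>0$. This is impossible at a first zero reached from larger radii where $w<0$.

Moreover $(ra)'=-rwk/\alpha>0$. So $a$, and with it $k$, $\tau$ and $\nu$, stays bounded on finite intervals of $\rho$. Finally,

$$
\Big(\frac{k}{|\nu|}\Big)'=\frac{k}{|\nu|}(Y-1+Z)>\frac a{|\nu|}>2 .
$$

Since $k/|\nu|=\sqrt{\alpha\beta}$ at $r_s$, the function $k$ vanishes at a radius $r_{UH}$ with

$$
r_s\,e^{-\sqrt{\alpha\beta}/2}<r_{UH}<r_s .
$$

There $D=-\beta\nu^2\neq0$, so the solution is smooth. The peeling surface gravity $\kappa_{UH}=\frac12a\,(s\cdot\chi)$ is positive. This proves (b).

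#### 4. Linear stability

Set $\delta Q=0$. By Eq. (3.7), $W\mathcal M$ is constant in space and time. It vanishes for every mode with $\lambda\ne0$. In general it is a change of mass, which we remove by subtracting a variation along the family found in the next subsection. So let $\mathcal M=0$, and write

$$
\delta p=k\eta,\qquad \delta n=\nu\eta .
$$

Evaluate the two equations (3.6) on $\partial_1$ and $\partial_0$, respectively. This gives

$$
\beta\,\delta\nu=-(\partial_1+f_1)\eta,\qquad \delta k=-\alpha(\partial_0+f_0)\eta,\tag{4.5}
$$

with $f_1=k'-k/b$ and $f_0=\nu'-\epsilon\nu$.

Thus $\eta$ determines the perturbations of all four scalars. If $\eta=0$, Eq. (2.3) gives $\delta\theta^0=N\zeta$ and $\delta\theta^1=B\zeta$ for a closed one-form $\zeta$. This is a coordinate change along $\chi$.

Next we linearize Eq. (2.7). In our gauge $\delta(\partial_0a)=\partial_0\delta a+a'\delta\nu$ and $\delta(\partial_1K)=\partial_1\delta K+K'\delta k$. Using Eq. (3.1), we find

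$$
\alpha(\partial_0+\nu)\delta a-b\,\partial_1\delta K=w(k\,\delta\nu-\nu\,\delta k).
$$

Insert $\alpha\,\delta a=\delta n-\delta k$ and $b\,\delta K=\delta p-\delta\nu$, and use Eqs. (3.6) and (4.5). The result is

$$
\begin{aligned}
\mathcal L\eta\equiv{}&\alpha(\partial_0+K-f_0)(\partial_0+f_0)\eta-\frac1\beta(\partial_1+a+k-f_1)(\partial_1+f_1)\eta\\
&+\Big(\frac{\nu^2}{\alpha}-\frac{k^2}{b}\Big)\eta=0,
\end{aligned}\tag{4.6}
$$

where $K-f_0=(2+\epsilon-w)\nu$ and $a+k-f_1=(\beta-w)k$. The coefficients are smooth across both horizons.

With respect to the volume form $r\,\theta^0\wedge\theta^1$, the divergences of $\partial_0$ and $\partial_1$ are $K$ and $a+k$. Hence $\beta\mathcal L$ equals $-\operatorname{div}(\mathsf g\,d\,\cdot)$ plus a function, where

$$
\mathsf g=\partial_1\otimes\partial_1-\alpha\beta\,\partial_0\otimes\partial_0
$$

is the inverse spin-0 metric.

We now rescale the variable, which amounts to an $S$-deformation in the sense of Ref. [20]. The useful choice is $\psi=k\eta=\delta p$. It obeys

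$$
-\operatorname{div}\big(k^{-2}\mathsf g\,d\psi\big)+\mathcal U\psi=0,\qquad \mathcal U=\frac\beta k\,\mathcal L\Big(\frac1k\Big).\tag{4.7}
$$

To compute $\mathcal U$, put $\xi=Y-1+Z$. Then $(\nu/k)'=-\xi\nu/k$, and

$$
(\partial_1+f_1)\frac1k=-\frac1b,\qquad(\partial_0+f_0)\frac1k=-\frac\nu k(\xi+\epsilon).
$$

Substituting in Eq. (4.6) gives

$$
\begin{aligned}
\mathcal U&=X\big[\alpha^{-2}-\xi'-(\xi+\epsilon)(2+\epsilon-w-\xi)\big]-\frac wb\\
&=X\big[(\xi-1)^2+w(\xi+\epsilon)-Y'-Z'\big]-\frac wb .
\end{aligned}
$$

With Eq. (4.2), this simplifies to

$$
\boxed{\ \mathcal U=2X\Big[(Z-2)\frac{k'}{k}-Y'\Big]-\frac{(1+X)\,w}{b}\ }\tag{4.8}
$$

By (4.3), *every term is positive*. Since $\mathcal U\to(z-1)/b$ at infinity, $\mathcal U$ has a positive lower bound on $r\ge r_s$.

Introduce the static time $t=v-\int(\mathsf g^{v\rho}/\mathsf g^{\rho\rho})\,d\rho$. We have $\mathsf g^{\rho\rho}=k^2(1-X)$ and $\det\mathsf g=-h^2/s_0^2$. So Eq. (4.7) becomes

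$$
\frac{W\,\partial_t^2\psi}{s_0^2k^2N^2(1-X)}-\partial_\rho\big[W(1-X)\partial_\rho\psi\big]+W\mathcal U\psi=0 .\tag{4.9}
$$

At infinity $W\propto r^{z+1}$, and the two falloffs are $r^{\Delta_\pm}$, where

$$
\Delta_\pm(\Delta_\pm+z+1)=\frac{z-1}{b},\qquad \Delta_+>0,\qquad \Delta_-<-(z+1).
$$

Property 3 excludes $\Delta_+$, so no energy crosses the boundary. The energy

$$
E=\frac12\int_{\rho_s}^\infty W\Big[\frac{(\partial_t\psi)^2}{s_0^2k^2N^2(1-X)}+(1-X)(\partial_\rho\psi)^2+\mathcal U\psi^2\Big]d\rho\tag{4.10}
$$

is therefore conserved and positive definite. Since $W$ increases, $W\psi^2\le2\int_\rho^\infty W|\psi\,\partial_\rho\psi|\,d\rho$. Hence $r^{z+1}\psi^2\le CE$ for all times on $r\ge r_1$, for any fixed $r_1>r_s$.

Now let $\psi=e^{\lambda t}f(\rho)$ be a mode that is smooth at the horizon. There $\mathsf g^{v\rho}=k^2\sqrt{1-c_{13}}/(|\nu|N)>0$. It follows that $f=(\rho-\rho_s)^{c\lambda}\tilde f$, with a constant $c>0$ and $\tilde f$ smooth. There are three cases with $\operatorname{Re}\lambda\ge0$.

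If $\operatorname{Re}\lambda>0$, multiply the radial equation by $\bar\lambda\bar f$, integrate, and take the real part. The boundary terms vanish, leaving

$$
\int_{\rho_s}^\infty W\Big[\frac{|\lambda|^2|f|^2}{s_0^2k^2N^2(1-X)}+(1-X)|f'|^2+\mathcal U|f|^2\Big]d\rho=0 .\tag{4.11}
$$

Hence $f=0$.

If $\lambda=0$, multiplying by $\bar f$ gives Eq. (4.11) again, and $f=0$.

If $\lambda$ is imaginary and nonzero, the flux $W(1-X)\operatorname{Im}(\bar ff')$ is constant. It vanishes at infinity, and at the horizon it is a nonzero multiple of $|\tilde f(\rho_s)|^2$. So $\tilde f(\rho_s)=0$. The horizon is a regular singular point with imaginary exponents $\pm c\lambda$, and thus $f=0$.

A smooth mode that vanishes outside $r_s$ vanishes to all orders at this regular singular point. It therefore vanishes down to $r_{UH}$ as well. This proves (c).

#### 5. First law and Smarr formula

We first show that the black holes form a smooth family. Eliminate $k$ by means of $\mathcal H=0$. In the variables $(q^2,n,p,\nu)$, the Lifshitz vacuum is a hyperbolic equilibrium with exponents $-2$, $-(z+1)$, $\Delta_-$ and $\Delta_+$. Its stable manifold has codimension one. So property 3 is locally a single smooth equation for $(r_s,Z_s,Q)$.

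At fixed $Q$, some nonzero variation $(\delta r_s,\delta Z_s)$ has $\mathcal M=0$. It produces a nonzero stationary perturbation that is smooth at the horizon. By the case $\lambda=0$ above, this perturbation cannot decay, so it is transverse to the stable manifold. The implicit function theorem now gives a smooth two-parameter family, with $\mathcal M\ne0$ along its curves of fixed $Q$.

Next we define the mass. At infinity $p,\nu=O(r^{\Delta_-})$, and so

$$
n'=\epsilon n-\frac1\alpha\sqrt{n^2+\alpha(2\Lambda+q^2)}+O(r^{2\Delta_-}).\tag{4.12}
$$

Let $n_0$ be a fixed solution of this equation without the remainder, which depends only on $Q/r$ and tends to $z/\ell$. It describes a reference solution with the same charge and $\nu=K=0$. Call its lapse $N_0$.

The derivative of the right side of Eq. (4.12) with respect to $n$ is $-(z+1)+O(r^{-2})$. By variation of constants, $r^{z+1}(n-n_0)$ converges, together with its derivatives in the parameters. We set

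$$
M=-\frac1{4G}\lim_{r\to\infty}rN(n-n_0).\tag{4.13}
$$

A different choice of $n_0$ shifts $M$ by a fixed multiple of $|Q|^{z+1}$.

Eq. (3.8), applied to the reference solution, shows that $\mathcal A_0=-2rN_0\,\partial_Qn_0$ is its electric potential. We have $N/N_0=1+O(r^{-z-1})$, so $\mathcal A'-\mathcal A_0'=O(r^{-2})$. We can therefore fix the gauge by $\mathcal A-\mathcal A_0\to0$. The left side of Eq. (3.8) equals

$$
rN\delta(n-n_0)+rB\,\delta p+\Big[r(N-N_0)\partial_Qn_0+\tfrac12(\mathcal A-\mathcal A_0)\Big]\delta Q .\tag{4.14}
$$

Since $\partial_Qn_0=O(r^{-2})$ and $rB\to0$, this tends to $-4G\,\delta M$. In particular, $M$ is strictly monotonic along each curve of fixed $Q$.

At the universal horizon $N=0$. The variation of $p$ at fixed $r$ is $\delta p_{UH}-\tau_{UH}\,\delta r_{UH}/r_{UH}$. Hence

$$
\delta M=\frac{B_{UH}}{4G}\big(\tau_{UH}\,\delta r_{UH}-r_{UH}\,\delta p_{UH}\big)+\Phi\,\delta Q,\qquad \Phi=-\frac{\mathcal A_{UH}}{8G}.\tag{4.15}
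$$

Multiplying $r$ and $Q$ by a common constant maps black holes to black holes and leaves $p_{UH}$ and $\tau_{UH}$ unchanged. For $Q\ne0$, the orbits of this scaling are labelled by the points of a curve of fixed $Q$. That curve has no closed component, because $M$ is monotonic on it. On each component we can thus define a scale-invariant function $\sigma>0$ by

$$
d\ln\sigma=-\frac{dp_{UH}}{\tau_{UH}}.\tag{4.16}
$$

For $Q=0$, $\sigma$ is constant. Now set

$$
S=\sigma\,\frac{2\pi r_{UH}}{4G},\qquad T=\frac{B_{UH}\,\tau_{UH}}{2\pi\sigma}>0 .\tag{4.17}
$$

Under the scaling, $S$ and $Q$ have degree one and $M$ has degree $z+1$. Eq. (4.15) and Euler's theorem give

$$
\delta M=T\delta S+\Phi\,\delta Q,\qquad (z+1)M=TS+\Phi Q .\tag{4.18}
$$

This proves (d).

Any other entropy with the same work term is locally a function of $S$. Requiring degree one therefore fixes $S$ up to a constant factor. For $Q=0$ that factor can be chosen so that $T=\kappa_{UH}/\pi$, and $S$ is proportional to the perimeter, as found numerically in Ref. [10].

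To include the pressure $P=-\Lambda/8\pi G$ [21], note that dimensional analysis gives $M=M(S/\ell,Q)$. With $V=\partial M/\partial P$, we obtain

$$
\delta M=T\delta S+V\delta P+\Phi\,\delta Q,\qquad 0=TS-2PV .\tag{4.19}
$$

### B. Solutions for $c_{14}=0$

For the exact solutions of Ref. [6], the entropy can be found in closed form. Write $\Lambda_1$ for the constant called $\Lambda'$ there, and let $\bar\Lambda=1/l^2=-\Lambda+(1+c_2+c_{123})\Lambda_1^2$. The solutions are

$$
s\cdot\chi=\Lambda_1r+\frac{r_{æ}}{r},\qquad N^2=\bar\Lambda r^2-m+2\Lambda_1r_{æ}-\frac{Q^2}{2}\ln\frac rl+(1-c_{13})\frac{r_{æ}^2}{r^2}.
$$

The universal horizon is a double zero of $N^2$, which requires

$$
(1-c_{13})\,r_{æ}^2=\bar\Lambda r_{UH}^4-\tfrac14Q^2r_{UH}^2 .\tag{4.20}
$$

The Hamiltonian mass is $M=(m-2c_{13}\Lambda_1r_{æ})/8G$, which agrees with Ref. [15] for $Q=0$. Because the zero is double, the variation of $N^2$ at fixed $r$ vanishes there. This gives, for all values of the parameters,

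$$
\begin{aligned}
8G\,\delta M={}&2(1-c_{13})\Big[\frac{(s\cdot\chi)_{UH}}{r_{UH}}\,\delta r_{æ}+r_{æ}\,\delta\Lambda_1\Big]\\
&-Q\ln\frac{r_{UH}}{l}\,\delta Q+\Big(r_{UH}^2-\frac{Q^2l^2}{4}\Big)\delta\bar\Lambda .
\end{aligned}\tag{4.21}
$$

For $r_{æ}\ne0$, Eq. (4.16) integrates to $\sigma\propto|r_{æ}|^{1/2}/r_{UH}$. We may therefore take

$$
S=\frac{\pi r_{UH}}{2G}\Big(1-\frac{Q^2l^2}{4r_{UH}^2}\Big)^{1/4},\qquad TS=\frac{(1-c_{13})\,r_{æ}\,(s\cdot\chi)_{UH}}{2G\,r_{UH}} .
$$

By Eq. (4.20), $r_{æ}\propto S^2/l$. Eqs. (4.20) and (4.21) then become

$$
\delta M=T\delta S+V\delta P+\Phi\,\delta Q+\Psi\,\delta\Lambda_1,\qquad 0=TS-2PV-\Psi\Lambda_1,\tag{4.22}
$$

where

$$
P=\frac{\bar\Lambda}{8\pi G},\quad V=\pi\Big(r_{UH}^2-\frac{Q^2l^2}{4}\Big)+\frac{TS}{4P},\quad \Phi=-\frac{Q}{8G}\ln\frac{r_{UH}}{l},\quad \Psi=\frac{(1-c_{13})\,r_{æ}}{4G}.
$$

This settles the case of nonzero $Q$, $\Lambda_1$ and $r_{æ}$ left open in Ref. [6]. Here $\Phi$ is the electric potential at the universal horizon, with no redefinition. The $\Psi$ term is the three-dimensional counterpart of the misalignment term of Ref. [18].

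## V. Conclusions

We have shown that three-dimensional Einstein-Maxwell-aether theory has charged black holes with universal horizons throughout the range (2.2), and that their charges obey the sharp bound (4.1). The background fields are monotonic, and this makes the potential (4.8) positive. Every one of these black holes is therefore linearly stable in circular symmetry.

Their universal horizons obey an exact first law and Smarr formula. The entropy is the perimeter multiplied by a scale-invariant factor, which is explicit when $c_{14}=0$.

Our stability result does not cover perturbations that break the rotation or reflection symmetry, or nonlinear evolution. We have proved that $(M,Q)$ label the solutions locally, but not that they do so globally. For $Q\ne0$, the temperature $T$ is defined by the first law, and we have not identified it with a Hawking temperature.
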